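# The small-step Deffuant model on $\mathbb Z^2$ reaches consensus for every confidence bound $\theta\ge 1/2$

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Deffuant model with i.i.d. uniform opinions is conjectured to reach consensus as soon as the confidence bound $\theta$ exceeds $1/2$. On lattices this was known only in dimension one. In higher dimensions the best result was agreement between neighbours for $\theta>3/4$. We prove that on $\mathbb Z^2$, if the step size $\mu$ is below an absolute constant, all opinions converge almost surely to $1/2$, at a polynomial rate, for every $\theta\ge1/2$. For every $\mu$ and every $\theta>1/2$, we also prove that neighbours come to agree in all sufficiently high dimensions.

## 1. Introduction

In the Deffuant model [2] on $\mathbb Z^d$, the initial opinions $\eta_0(x)$ are i.i.d. uniform on $[0,1]$, and each edge rings at rate one. When an edge rings and its two opinions $a,b$ satisfy $|a-b|\le\theta$, they become $a+\mu(b-a)$ and $b+\mu(a-b)$. Here $\mu\in(0,\frac12]$ is fixed. *Weak consensus* means that the difference across every edge tends to $0$. *Strong consensus* means that every opinion tends to $1/2$.

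**Previous results.** On the basis of simulations, Fortunato [5] proposed that the consensus threshold is $\theta=1/2$ on the square lattice and on other graphs.

- On $\mathbb Z$ this was proved by Lanchier [11] and Häggström [8], leaving $\theta=1/2$ open. It was extended to general initial laws in [9], and to vector-valued opinions by Hirscher [10]. These proofs are specific to the line.
- On $\mathbb Z^d$ with $d\ge2$, Häggström and Hirscher [9] proved weak consensus for $\theta>3/4$ and all $\mu$. To my knowledge, this range has not been improved for any $\mu$ or any $d\geq 2$.
- For $d\ge2$, convergence of the opinions themselves appears to be known only without a confidence bound. See Gantert and Vilkas [6] for $L^2$ convergence, and Elboim, Peres and Peretz [3] for almost sure convergence.

**New results.**

**Theorem 1.** *There are absolute constants $\mu_0,\gamma_0>0$ with the following property. On $\mathbb Z^2$, for every $\mu\le\mu_0$ and every $\theta\ge1/2$, almost surely every site $x$ satisfies*
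$$|\eta_t(x)-\tfrac12|\le t^{-\gamma_0}\quad\text{for all large }t.$$
*In particular, strong consensus holds.*

**Theorem 2.** *For every $\mu\in(0,\frac12]$ and $\theta>1/2$, weak consensus holds almost surely on $\mathbb Z^d$ for all sufficiently large $d$.*

Since $\mu_0$ does not depend on $\theta$, Theorem 1 gives the whole conjectured consensus phase, together with its endpoint, for each fixed small $\mu$. I do not treat larger $\mu$ on $\mathbb Z^2$, and I do not prove that consensus fails for $\theta<1/2$.

**Outline.** The difficulty is that the dynamics can create new blocked edges, which might join up into long walls. Sections 3 and 4 show that, for a time exponential in $1/\mu$, blocked edges stay within a subcritical set determined by the initial data. The configuration is then a slowly varying "sea" with small islands.

A symmetry argument makes the sea level small (Section 6). When the sea is at distance $a$ from $1/2$, only islands of density about $a/2$ can survive, in suitable units. This is too few to balance the bias of the sea, and power-law decay follows (Section 7). At later times only nearly extreme opinions can border the sea, and these cannot spread (Section 8). The decay therefore continues forever.

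The energy identity is used as in [8]. Section 7 borrows ideas from Nash [12] and the truncation method of Boccardo and Gallouët [1].

## 2. Preliminaries

Until Section 10 we work on $\mathbb Z^2$ with $\mu$ sufficiently small. Constants $c,C$ do not depend on $\mu$ or $\theta$, and distances are $\ell^\infty$ distances.

Put $f_t=2\eta_{t/\mu}-1\in[-1,1]$ and $\tau=2\theta\ge1$, so that edges ring at rate $1/\mu$. An edge $xx'$ is *open* if $|f(x)-f(x')|\le\tau$, and *blocked* otherwise. Let
$$j(x,x')=(f(x')-f(x))\mathbf 1\{xx'\text{ open}\},\qquad J(x)=\sum_{x'\sim x}|j(x,x')|.$$
A ring changes $f(x)$ by $\mu j(x,x')$. Thus $f(x)$ has drift $\sum_{x'}j(x,x')$. A dot denotes the drift of an affine function of $f$. We write $\langle\cdot\rangle_Q$ for the average of a function, or the density of a set, in a finite set $Q$.

Let $m(t)=\mathbb E|f_t(0)|$ and $V(t)=\mathbb Ef_t(0)^2\le m(t)$. Both are nonincreasing, by convexity and translation invariance. A ring lowers $\sum f^2$ by $2\mu(1-\mu)j^2$, so for each edge
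$$\int_s^t\mathbb E\,j^2\le V(s)-V(t).\tag{2.1}$$

The expected number of time-ordered chains of $R$ adjacent rings ending at $(x,t)$ is at most $(4t/\mu)^R/R!$. This gives **locality**: for $R\ge30t/\mu$, outside an event of probability $e^{-R}$, the history of $x$ up to time $t$ is determined by the data within distance $R$.

We identify an oriented edge $(u,v)$ with the dual edge that crosses it with $u$ on its left.

## 3. Edges that cannot become blocked

Fix an oriented edge $e=(u,v)$, say with $u=(0,0)$ and $v=(0,-1)$. The *half* of $u$ consists of the *centre* $u$, the *flanks* $(\pm1,0)$, the *back* $(0,1)$ and the *corners* $(\pm1,1)$. The half of $v$ is its mirror image.

Put $z=1-f$ on the half of $u$, and $z=1+f$ on the half of $v$. In each half define
$$x=z(\text{centre}),\quad l_i=\min(z(\text{flank}_i),x),\quad h=\min(z(\text{back}),x),\quad k_i=\min\Big(z(\text{corner}_i),\frac{l_i+h}2\Big).$$
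Let $Z,L,H,K$ be the sums over both halves of the $x$'s, $l_i$'s, $h$'s and $k_i$'s. Then $g:=f(u)-f(v)=2-Z$.

We use functionals
$$X=wZ+aL+bH+pK-\vartheta.$$
Selecting one alternative in each minimum turns $X$ into an affine *form*, and $X$ is the minimum of its forms. A selection is *active* if every selected alternative attains its minimum. A site is *capped* if its second alternative is selected.

In the next lemma, any edge with difference at least $1$ may be declared open or blocked at will. This covers all $\tau\ge1$ at once.

**Lemma 3.** *Suppose that $w\ge a\ge b\ge\frac43p\ge0$, $b>0$, $\vartheta<2w$ and $\vartheta\le w+\min(a,b+p/2)$. If $1<Z<2$ and $X\le\delta$, where $\delta\ge0$, then every active selection satisfies*
$$\dot X\ge4w+(2a+b-5w)Z+(w-3a+p)L+(w-4b+2p)H+(2b-4p)K-O(\delta).\tag{3.1}$$
*The implied constant depends only on the weights. The inequality also holds for $X=Z-1$.*

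*Proof.* We omit errors $O(\delta)$. Checking at $Z=1$ and $Z=2$ gives $\vartheta-wZ\le\min(a,b+p/2)\,g$. Hence
$$L\le g,\qquad bh+p(k_1+k_2)\le(b+p/2)g\quad\text{in each half.}\tag{3.2}$$
In particular $h\le g$ whenever $k_1+k_2\ge h/2$, which is the case if a corner is capped.

Work in one half. The flux along an edge is the drop in $z$ if the edge is open, and $0$ otherwise. Let $F_i$ and $F_0$ be the fluxes from the centre to flank $i$ and to the back. Let $G_i$ and $G_i'$ be the fluxes from flank $i$ and from the back to corner $i$. Replace by $0$ every flux that involves a capped flank or a capped back.

Any neighbour contributes at least $-z$ to the drift of $z$ at a site. Therefore
$$\dot x\ge g-F_0-F_1-F_2,\qquad \dot l_i\ge F_i-l_i-G_i+R_i,\qquad \dot h\ge F_0-h-G_1'-G_2'+R_0,\tag{3.3}$$
with the following remainders.

- For an uncapped flank, $R_i\ge-l_i$ is the contribution of the edge parallel to $e$. For an uncapped back, $R_0=0$.
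- For a capped flank or back, the remainder is $g-x$, since then $\dot x\ge g-2x$.

We have
$$0\le F_i\le x-l_i,\quad 0\le F_0\le x-h,\quad G_i\le l_i,\quad G_i'\le h,\quad G_i+G_i'\le l_i+h-2k_i.\tag{3.4}$$
Only the last bound needs comment. Let $z_*\ge k_i$ be the value of $z$ at the corner. Then $G_i\le l_i-k_i$ and $G'_i\le h-k_i$, unless $z_*\ge1+\min(l_i,h)$. In that case the corner is capped, because $l_i,h<2$. Then $l_i,h\le g<z_*$, so $G_i+G_i'\le0=l_i+h-2k_i$.

Next,
$$\dot k_i\ge G_i+G_i'-2k_i.\tag{3.5}$$
This is clear for an uncapped corner. For a capped corner we have $R_0\ge0$ and $G_i+G_i'\le0$. Then (3.3) and (3.4) give $\dot k_i=(\dot l_i+\dot h)/2\ge-(l_i+h)=-2k_i$.

By (3.3) and (3.5), the contribution of the half to $\dot X$ is at least
$$wg-(w-b)F_0-bh+bR_0-\sum_{i=1,2}\Big[(w-a)F_i+al_i+(a-b)G_i+(b-p)(G_i+G_i')+2pk_i-aR_i\Big].$$
Inserting (3.4) and adding the two halves gives (3.1), up to the remainders.

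Consider two flanks joined by an edge parallel to $e$. If both are uncapped, their remainders are nonnegative, since their $z$-values sum to at most $Z<2$. Otherwise their remainders sum to at least $g-L\ge0$.

Finally, $R_0<0$ only if the back is capped, $h>g$ and $k_1+k_2<h/2$. Then (3.2) gives $bR_0\ge-ph/2$. On the other hand $G_i'=0$ and $G_i\le l_i-k_i$, so the last bound in (3.4), summed over $i$, has slack at least $3h/2$. This gains $\frac32(b-p)h\ge ph/2$.

The case $X=Z-1$ follows from the first inequality in (3.3). ∎

Define nine functionals $X_i$ as follows.

| $i$ | $w$ | $a$ | $b$ | $p$ | $\vartheta$ |
|---|---|---|---|---|---|
| 0 | 1 | 0 | 0 | 0 | 1 |
| 1 | 7 | 1 | 1 | 0 | 8 |
| 2 | 52 | 16 | 15 | 2 | 68 |
| 3 | 411 | 198 | 176 | 46 | 608 |
| 4 | 3449 | 2239 | 1911 | 720 | 5652 |
| 5 | 30532 | 24320 | 20177 | 9582 | 54028 |
| 6 | 282541 | 258994 | 211112 | 117010 | 526208 |
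| 7 | 270 | 270 | 220 | 135 | 519 |
| 8 | 760 | 760 | 760 | 380 | 1515 |

Rows 1 to 8 satisfy the hypotheses of Lemma 3, and also $b\ge0.8a$. Adding $12X$ to the right side of (3.1) gives the functional with coefficients
$$(7w+2a+b,\ \ w+9a+p,\ \ w+8b+2p,\ \ 2b+8p;\ \ 12\vartheta-4w).$$
This map sends each of rows 0 to 5 to the next row. It sends row 6 to $(2706887,2730497,2205457,1358304;5184332)$, which dominates $10^4X_7$. Treating rows 7 and 8 directly, we obtain, up to $O(\delta)$,
$$\dot X_i+12X_i\ge X_{i+1}\ \ (i\le5),\qquad \dot X_6+12X_6\ge10^4X_7,\qquad \dot X_7+5X_7\ge X_8,\qquad \dot X_8+2X_8\ge10.$$

Fix $0<\varepsilon_0\ll\varepsilon_1\ll\dots\ll\varepsilon_8\ll10^{-3}$, and put $\Phi_e=\min_i(X_i-\varepsilon_i)$. This is a minimum of finitely many forms $\Psi$. If $\Phi_e=0$, then $1<Z<2$, and the last display shows that every vanishing form has strictly positive drift.

The pairs consisting of a local configuration and an allowed set of open edges form a compact set. Hence there is $\zeta\in(0,\varepsilon_0)$ such that
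$$\Phi_e\ge-\zeta\ \text{ and }\ \Psi\le\zeta\quad\Longrightarrow\quad\dot\Psi\ge\zeta.\tag{3.6}$$

Call $e$ **suspect at time $t$** if $\Phi_e(f_s)<0$ for all $s\le t$. The set of suspect edges decreases with time. For each half, with centre $u$ say, put
$$\tilde z(u)=\tfrac12\big(x+\min(x,\ l_1+l_2+0.8h)\big).$$

**Proposition 4.**

(a) *If $e$ is suspect at time $t$, then $g\ge g_0$ throughout $[0,t]$, where $g_0>0$ is absolute.*

(b) *If $e$ is suspect at time $0$, then initially $\tilde z(u)+\tilde z(v)\le1.001$.*

(c) *With probability at least $1-C(1+T/\mu)e^{-c/\mu}$, the edge $e$ is suspect at every time $t\le T$ at which $g\ge1$.*

*Proof.* Part (a) holds because $\vartheta+\varepsilon_i<2w$ in every row.

For (b), suppose $X_i<\varepsilon_i$. Then either $Z\le1+\varepsilon_8$ or $L+0.8H\le g+\varepsilon_8$, since $\vartheta-wZ\le ag$ and $b\ge0.8a$. Each alternative implies (b).

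For (c), start at the first time that $\Phi_e\ge0$, and stop when $\Phi_e<-\zeta$. Until then $g<1$. The forms have jumps of size $O(\mu)$, so for a small constant $\lambda$ the generator applied to $e^{-\lambda\Psi/\mu}$ is at most
$$\mu^{-1}e^{-\lambda\Psi/\mu}(-\lambda\dot\Psi+C\lambda^2).$$
By (3.6) this is negative when $\Psi\le\zeta$. Otherwise it is at most $C/\mu$. The stopped sum $\sum_\Psi e^{-\lambda\Psi/\mu}$ therefore has expectation at most $C(1+T/\mu)$. It exceeds $e^{\lambda\zeta/\mu}$ if we stop. ∎

## 4. Suspect edges do not form long walls

**Proposition 5.** *There is $c_0\in(0,\frac14]$ with the following property. With probability at least $1-Ce^{-cR}$, every self-avoiding directed dual path from a given vertex to distance $R$ contains at least $c_0R$ edges that are not suspect at time $0$.*

*Proof.* Such a path contains a *crossing*: a subpath between two parallel lines at distance $R$, with its interior strictly between them. We may take the crossing to start within distance $R$ of the given vertex. It therefore suffices to treat crossings $\Gamma$ with a given first edge.

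Extending $\Gamma$ by two rays divides $\mathbb Z^2$ into a left side and a right side. The *sites of $\Gamma$* are the endpoints of the edges it crosses. Such a site is

- *turning* if it has two perpendicular crossed edges,
- *single* if it has just one crossed edge,
- *double* if it has just two opposite crossed edges.

Put $\alpha=0.355$, $\beta=0.539$, $\omega=0.8$, and
$$W(\Gamma)=\alpha^{\#\text{turning}}\,\beta^{\#\text{single}}\,(\beta\omega)^{\#\text{double}}.$$

**Step 1: $\sum_\Gamma W(\Gamma)\le C$.** Build $\Gamma$ edge by edge. Each of the two current sites has a status:

- N, if it has just been met for the first time;
- P, if the path has turned once around it;
- O, if the path has turned twice around it, or has met it for the second time.

A turn keeps one current site and drops the other. A straight step drops both. By self-avoidance the path cannot turn around an O site, and a site met twice is double.

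Charge a factor $\alpha$ for turning around an N site, $\beta$ for dropping an N site, and $\omega$ for meeting a site a second time. The product of the charges is at least $W(\Gamma)$.

The next move determines the sides of the two sites ahead. A left turn puts both on the right, a right turn puts both on the left, and a straight step separates them. Sites met earlier have known sides. This leaves four cases.

1. Neither site ahead has been met, and all moves are available.
2. A site ahead has been met, and its side forces a turn, which meets it again.
3. Exactly one site ahead has been met. Either we go straight and meet it again, or we make the one turn that avoids it.
4. Both sites ahead have been met, and we must go straight.

Give each pair of statuses the value shown below. The other columns bound the sum, over the available moves, of the charge times the value of the new state.

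| state | value | case 1 | case 2 | case 3 | case 4 |
|---|---|---|---|---|---|
| NN | $.54$ | $2\alpha\beta+.54\beta^2$ | $1.2\alpha\beta\omega$ | $.648\beta^2\omega+\alpha\beta$ | $.54\beta^2\omega^2$ |
| PN | $1$ | $.648\beta+\alpha+.54\beta$ | $1.2\alpha\omega$ | $.648\beta\omega+\alpha$ | $.54\beta\omega^2$ |
| ON | $.648$ | $\alpha+.54\beta$ | $1.2\alpha\omega$ | $.648\beta\omega+\alpha$ | $.54\beta\omega^2$ |
| PO | $1.2$ | $.648+.54$ | $.54\omega$ | $.648(\omega+1)$ | $.54\omega^2$ |
| OO | $.54$ | $.54$ | $0$ | $.648\omega$ | $.54\omega^2$ |

No entry exceeds the value in its row. Summing over the tree of initial segments proves Step 1.

**Step 2.** *If $\Gamma$ has $n_s$ sites, the probability that all its edges are suspect is at most $0.997^{n_s}W(\Gamma)$.*

Put $\rho=1.001$. Let $z=(1-f_0)/\rho$ on the left side and $z=(1+f_0)/\rho$ on the right side. By Proposition 4(b), each edge gives a constraint $\tilde z(u)+\tilde z(v)\le1$.

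A neighbour across a suspect edge is capped, because $g>0$ on that edge. Hence $\tilde z=z$ at turning sites. At any other site $u$ of $\Gamma$,
$$\tilde z(u)=\tfrac12\big(z(u)+\min(z(u),s_u(z(u)))\big),\qquad s_u(t)=\min(z_1,t)+\min(z_2,t)+0.8\min(z_3,t).$$
Here $z_1,z_2,z_3$ are the values at neighbours on the same side as $u$, with $z_3=\infty$ if $u$ is double.

Put $\xi_u=(1-s_u(1))_+$. Since $s_u$ is increasing and $s_u(t)\ge ts_u(1)$ for $t\le1$,
$$\tilde z(u)\le t\le1\quad\Longrightarrow\quad z(u)\le(1+\xi_u)t.\tag{4.1}$$

Take a minimal set of crossed edges covering all sites of $\Gamma$. It is a disjoint union of stars with at most three leaves. Keep only the constraints of these edges.

We now replace $\tilde z(u)$ by $z(u)$, one site at a time, at the price of a factor $1+\xi_u$. To justify this, fix all variables except $z(u)$. The integrand, including the factors already introduced, is nonincreasing in each occurrence of $z(u)$. Since $\tilde z(u)\le z(u)$, we may replace all these occurrences by $\tilde z(u)$. The result is a nonincreasing function $\varphi$ of $\tilde z(u)$ that vanishes above $1$. By (4.1), $\mathbb E\varphi(\tilde z(u))\le(1+\xi_u)\mathbb E\varphi(z(u))$.

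The probability is thus at most
$$\mathbb P(\mathcal A)\;\mathbb E\Big[\prod_u(1+\xi_u)\,\Big|\,\mathcal A\Big],$$
where $\mathcal A$ is the event that $z(u)+z(v)\le1$ on every star edge. A star with $k\le3$ leaves contributes $(\rho/2)^{k+1}/(k+1)\le(\rho/\sqrt8)^{k+1}$ to $\mathbb P(\mathcal A)$. Double sites have $\xi_u\le0.2$. It remains to treat the single sites.

Given $\mathcal A$, the stars are independent. The hub of a star has law $\mathrm{Beta}(1,k+1)$. Given its value $z$, the leaves are independent and uniform on $[0,1-z]$.

Given all hubs, the product over the left side and the product over the right side are independent. The conditional mean of the left product decreases in the left hubs and increases in the right hubs. The reverse holds for the right product. By Harris's inequality, we may bound the two sides separately.

The variables on one side jointly dominate i.i.d. $\mathrm{Beta}(1,4)$ variables. This is clear for hubs and for unconstrained sites. For a leaf, the density given the other leaves is proportional to $1-\max(z,z_*)$ for some $z_*$, and its ratio to $(1-z)^3$ is increasing.

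Each variable occurs in at most four factors. By the generalized Hölder inequality [4], each single site contributes at most $\|1+(1-Y)_+\|_4$, where $Y=z_1+z_2+0.8z_3$ with $z_i$ i.i.d. $\mathrm{Beta}(1,4)$. The variable $Y$ has mean $0.56$, and its second, third and fourth central moments are $0.0704$, $0.01148\ldots$ and $0.01606\ldots$. Now
$$(1+(1-Y)_+)^4\le(2-Y)^4+4(Y-1)_+\le(2-Y)^4+(Y-0.56)^2/0.44.$$
The right side has mean less than $5.29<1.517^4$.

So turning, single and double sites cost at most $\rho/\sqrt8$ times $1$, $1.517$ and $1.2$ respectively. These costs are at most $0.997$ times $\alpha$, $\beta$ and $\beta\omega$. This proves Step 2.

**Step 3.** Suppose $\Gamma$ has $n\ge R$ edges, so that $n_s\ge2n/3$. Exempt a set of at most $c_0n$ edges from being suspect. In Step 2, discard each star that contains an endpoint of an exempt edge, and treat its sites as unconstrained. This discards at most $8c_0n$ sites and costs a factor at most $3^{8c_0n}$.

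For small $c_0$, this factor times the number of exempt sets is at most $0.997^{-n/3}$. Summing over $\Gamma$ with Step 1 completes the proof. ∎

## 5. Sea and islands

Given a large $T$, put $\Lambda=(\log T)^2$, $r=\lceil T^{1/100}\rceil$ and $\mathbb B=[-T^2,T^2]^2$.

A finite connected dual subgraph *encloses* the sites that are not in its unbounded face. Its *outer neighbours* are the non-enclosed sites adjacent to enclosed ones. If two such graphs are vertex-disjoint and one encloses an outer neighbour of the other, then it surrounds the other entirely.

Let $Q$ be a square of side $n\ge\Lambda^2$, and let $\chi:Q\to\{0,1,2\}$ divide it into *classes*. The *interface* consists of the oriented edges $(u,v)$ with $\chi(u)>\chi(v)$. Let $N$ be the number of open interface edges.

**Lemma 6.** *Suppose that every self-avoiding directed interface path with ends at distance $R\ge\Lambda$ has at least $c_0R$ open edges. Then there is a class, the* sea*, such that all but $Cn(N+\Lambda)$ sites of $Q$ lie in the sea or in an* island*. An island is the set enclosed by a strongly connected component of the interface that has diameter less than $\Lambda$, has only blocked edges, and has all its outer neighbours in the sea.*

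*Proof.* We may assume $N\le n$. With multiplicities $\chi(u)-\chi(v)$, in-degree equals out-degree at every interior dual vertex. So every component that avoids the boundary is strongly connected. If it has $N_i$ open edges, its diameter is at most $\Lambda+N_i/c_0$.

In any other component, every vertex has a directed path to the boundary. These components therefore lie within distance $R_0=\Lambda+N/c_0$ of the boundary.

Consider the sites further than $R_0+1$ from the boundary that no interior component encloses. They all have the same class, because each interior component has winding number zero around them. Call this class the sea.

Discard the sites within distance $2R_0+3$ of the boundary, and those enclosed by an interior component with an open edge. This removes at most $CnR_0+C\Lambda^2N+CN^2\le Cn(N+\Lambda)$ sites. For any remaining enclosed site, the outermost component enclosing it defines an island. ∎

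Let $I_t$ be the set of sites enclosed by a strongly connected component of the edges suspect at time $t$. It decreases in $t$.

By Proposition 5, these components have diameters with exponential tails, and only finitely many surround any point. So outermost components exist at time $0$, and their outer neighbours are not in $I_0$. Hence
$$q:=\mathbb P(0\notin I_0)>0,$$
and $q$ is an absolute constant.

Let $N_Q(\lambda)$ be the number of open edges in $Q$ whose endpoint values are distinct and have $\lambda$ between them, equality allowed. Then $\int N_Q(\lambda)\,d\lambda\le\sum_QJ$.

**Definition.** Fix a sufficiently large absolute constant $C_*$. The event $\mathsf H(T,y)$ says that there is a set $\Omega\subset\mathbb Z^2$ with the following properties, for every square $Q\subset\mathbb B$ of side $n\ge r$. First, $\langle\Omega\rangle_Q\ge q/2$. Second, for every $t\le T$ and every interval $[\alpha,\beta]\subset[-y,y]$,
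$$\big\langle\Omega\cap\{f_t\in[\alpha,\beta]\}\big\rangle_Q\le\Delta\qquad\text{or}\qquad\big\langle f_t\notin[\alpha,\beta]\big\rangle_Q\le0.6(\alpha_-+\beta_+)+\Delta,\tag{5.1}$$
where $\Delta=C_*\big((N_Q(\alpha)+N_Q(\beta))/n+r^{-1/2}\big)$.

Put $T_*=\exp(\mu^{-1/2})$.

**Proposition 7.** *There is an absolute $y_1>0$ such that, for $1/\mu\le T\le T_*^{10}$, the event $\mathsf H(T,y_1)$ holds with probability at least $1-1/T$, and with $\Omega\supset I_0^c$.*

*Proof.* Outside an event of probability $T^{-2}$, Proposition 4(c) holds for all edges of $\mathbb B$, and Proposition 5 holds at all its dual vertices for all $R\ge\Lambda$. Lemma 6 then applies to the classes $\{f<\alpha\}$, $\{f\in[\alpha,\beta]\}$ and $\{f>\beta\}$.

Let $\Omega$ consist of the sites not enclosed by any strongly connected, initially suspect subgraph of diameter less than $\Lambda$. It meets no island. So the first alternative in (5.1) holds unless the sea is the middle class, which we now assume.

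Put $a=\alpha_-+\beta_+$. An island site adjacent to an outer neighbour has $f_t>1+\alpha$ or $f_t<-1+\beta$.

In the first case, the site lies inside a simple directed cycle of blocked edges on the boundary of $\{f_t>\beta\}$. By Proposition 4(a), the edges of this cycle have only ever lowered the values inside it. So the largest value inside, and the sum of the two largest values, have never increased. The same is true for the union of two such interiors. The second case is symmetric.

It follows that a one-site island has $f_0>1+\alpha$ or $f_0<-1+\beta$. This has probability $a/2$.

A larger island has at least two sites adjacent to outer neighbours, so it contains two sites with $|f_0|>1-2a$. If its component has diameter $D<\Lambda$, it also provides an initially suspect path with ends at distance $D$. The probability that, for some $D<\Lambda$, a given site has two such sites and such a path within distance $D$ is at most
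$$\sum_D\min(CD^4a^2,\ CD^2e^{-cD})\le Ca^{3/2}.$$

Thus every island site satisfies a condition on the initial values within distance $2\Lambda$, and this condition has probability at most $0.6a$ if $y_1$ is small. The condition is monotone in $\alpha_-$ and $\beta_+$.

Apply Hoeffding's inequality on sublattices of spacing $\lceil5\Lambda\rceil$, for parameters in a grid of mesh $r^{-1/2}$. Outside an event of probability $T^{-2}$, the density of islands is at most $0.6a+Cr^{-1/2}$ in all the squares. The same argument gives $\langle\Omega\rangle_Q\ge q/2$. ∎

## 6. Symmetry makes the opinions small

**Proposition 8.** *As $\mu\to0$, we have $m(T_*)\to0$ uniformly in $\tau\ge1$.*

*Proof.* Below, $o(1)$ denotes convergence to $0$ in probability, uniformly in $\tau$.

The number of times $\mu^{-10^i}$, $i\ge0$, that lie below $T_*$ tends to infinity. So there are two consecutive ones, $s$ and $t=s^{10}$, with
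$$V(s)-V(t)+\mathbb P(0\in I_s\setminus I_t)=o(1).$$
By (2.1) there is $t'\in[t/2,t]$ with $\mathbb Ej_{t'}^2=o(1/t)$. Let $Q$ be a square of side $\lfloor\sqrt t\rfloor$ at the origin. Write $f=f_{t'}$ and $I=I_{t'}$.

*The total mass is small.* By (2.1) and Cauchy–Schwarz, the expected amount transferred along an edge up to time $t$ is at most $2s+o(\sqrt t)$. Only boundary edges change the mass in $Q$. Hence $\langle f\rangle_Q=o(1)$.

*The mass on $I$ is small.* Edges on the boundary of $I$ have difference at least $g_0$ throughout $[0,t']$. A ring of such an edge transfers at most $\mu j^2/g_0$. By (2.1) and the choice of $s$,
$$\langle f\mathbf 1_I\rangle_Q=\langle f_s\mathbf 1_I\rangle_Q+o(1)=\langle f_s\mathbf 1_{I_s}\rangle_Q+o(1).$$
The symmetry $f_0\mapsto-f_0$ reverses all suspect edges and preserves $I_s$. So the field $f_s\mathbf 1_{I_s}$ has mean zero. By locality and Proposition 5, its covariances at distance at least $s^3$ are $o(1)$. Since $Q$ has side about $s^5$, we get $\langle f\mathbf 1_I\rangle_Q=o(1)$.

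*Off $I$, the opinions are nearly constant.* As in Proposition 7, with $T=t$, Lemma 6 applies to $\mathbf 1\{f>\lambda\}$ for every $\lambda$, and its islands lie in $I$. So one of $\{f>\lambda\}\setminus I$ and $\{f\le\lambda\}\setminus I$ has density at most $C(N_Q(\lambda)+\Lambda)/\sqrt t$. Let $a$ be a median of $f$ on $Q\setminus I$. Integrating over $\lambda$ gives
$$\langle|f-a|\mathbf 1_{I^c}\rangle_Q\le C\sqrt t\,\langle J\rangle_Q+o(1)=o(1).$$

The three statements imply $\langle|f|\mathbf 1_{I^c}\rangle_Q=o(1)$.

Fix $\varepsilon<y_1/2$, and choose $\lambda\in[\varepsilon,2\varepsilon]$ with $N_Q(\lambda)+N_Q(-\lambda)=o(\sqrt t)$. The set $I_0^c\subset\Omega\cap I^c$ has density $q+o(1)$, so the first alternative in (5.1) fails for $[-\lambda,\lambda]$. The second gives $\langle|f|\rangle_Q\le C\varepsilon+o(1)$. Since $m(T_*)\le m(t')$, the result follows. ∎

## 7. Power-law decay

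**Proposition 9.** *There are absolute constants $\gamma\in(0,\frac1{200})$ and $y_0\in(0,y_1]$ with the following property. Suppose that $T\ge\mu^{-100}$, that $T^{-1/2000}\le y^{10}\le y_0^{10}$, and that $\mathbb P(\mathsf H(T,y))\ge1-1/T$. Then*
$$m(T^{1/10})\le y^{10}\quad\Longrightarrow\quad m(T)\le T^{-\gamma}.$$

*Proof.* Work on $\mathsf H(T,y)$. We use scales $\ell\in[T^{1/4},T^{1/2}]$ divisible by $r$, and amplitudes $M\in[T^{-1/1000},2y^{10}]$. Tile the plane by *cells* $B$ of side $r$, and by squares $Q$ of side $\ell$ made of cells. We write $3B$, $3Q$, $5Q$ for concentric enlargements.

The argument has $O(T)$ inductive steps, each using information within distance $O(\sqrt T)$. So "for all $Q$" refers to a region that starts as $\mathbb B$ and shrinks by $O(T^{3/2})$ in total.

Let $[f]_A$ denote $f$ truncated to $[-A,A]$, and put
$$D_A(x)=\sum_{x'\sim x,\ xx'\text{ open}}\big([f(x')]_A-[f(x)]_A\big)^2.$$
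Levels $A$ are rounded to powers of two where needed.

**Step 1: estimates on cells.** Fix a time. Let $a_B$ be a median of $f$ on $\Omega\cap B$. Let $\bar a_B$ be the least number such that $|f|\le\bar a_B$ on more than half of $\Omega\cap B$. Then $|a_B|\le\bar a_B\le C\langle|f|\rangle_B$. Put $\epsilon_B=r^2\langle J\rangle_B+r^{-1/2}$.

We claim that, if $\bar a_B\le y/2$, then
$$\big\langle|f-a_B|>1/r\big\rangle_B\le0.6|a_B|+C\epsilon_B,\qquad\text{and hence}\qquad\langle|f-a_B|\rangle_B\le\tfrac23|a_B|+C\epsilon_B.\tag{7.1}$$
We may assume that $\epsilon_B$ is small. By averaging, choose $u\in(0,1/r)$ and $\nu\in(\frac34y,y)$ such that $N_B\le Cr\epsilon_B$ at the four levels $a_B\pm u$ and $\pm\nu$. These levels cut $[-\nu,\nu]$ into three intervals. One of them contains the values of a sixth of $\Omega\cap B$, so it satisfies the second alternative in (5.1). Since $a_B$ is a median and $y_0$ is small, it must be the middle interval. This proves (7.1).

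Now let $B,B'$ be adjacent cells, and let $A\le y/2$. We claim that
$$|\min(\bar a_B,A)-\min(\bar a_{B'},A)|+|a_B-a_{B'}|\,\mathbf 1\{\bar a_B,\bar a_{B'}\le A\}\le Cr\langle D_{2A}\rangle_{3B}^{1/2}.\tag{7.2}$$
If $\lambda\le A$ lies strictly between $\bar a_B$ and $\bar a_{B'}$, then (5.1) for $[-\lambda,\lambda]$ in $3B$ forces $N_{3B}(\lambda)+N_{3B}(-\lambda)\ge cr$.

For the second term, let $\lambda$ lie strictly between $a_B$ and $a_{B'}$, and let $\nu\in[A,2A]$. One of $[-\nu,\lambda]$ and $[\lambda,\nu]$ contains the values of a quarter of $\Omega\cap B$. It also misses the values of half of $\Omega\cap B$ or half of $\Omega\cap B'$. So $N_{3B}(\lambda)+N_{3B}(\nu)+N_{3B}(-\nu)\ge cr$.

Integrate over $\lambda$, average over $\nu$, and use $\int_{-2A}^{2A}N_{3B}\le Cr^2\langle D_{2A}\rangle_{3B}^{1/2}$. This gives (7.2).

**Step 2: a local energy inequality.** Let $\psi\ge0$ be convex and 1-Lipschitz, with $\psi''\ge\kappa$ on $[-A,A]$. A ring of an open edge $xx'$ lowers $\psi(f(x))+\psi(f(x'))$ by at least $\frac12\kappa\mu([f(x')]_A-[f(x)]_A)^2$. It changes each of the two terms by at most $\mu|j|$.

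We may replace $\mu$ times a sum over rings by the corresponding time integral. Indeed, for $\langle J\rangle_Q$ and $\langle D_A\rangle_Q$, one ring contributes $O(\ell^{-2})$. By the exponential supermartingales of Poisson integrals, each of the two quantities is at most twice the other plus $1/\ell$, except with probability $Ce^{-c\ell}$.

We assume this for all squares, all dyadic $A\in[1/T,1]$, and all time intervals with integer endpoints. Since $1/\ell\le M^{10}$, the additive errors are negligible and we omit them.

Let $U$ be a union of $\ell$-squares, and let $U^+$ be its $\ell$-neighbourhood. Let $w$ be the $1/\ell$-Lipschitz cutoff that equals $1$ on $U$ and $0$ outside $U^+$. Summing over rings gives
$$\sum w\,\psi(f_t)+c\kappa\int_s^t\sum_UD_A\le\sum w\,\psi(f_s)+\frac C\ell\int_s^t\sum_{U^+\setminus U}J.\tag{7.3}$$
By Hoeffding's inequality, we may also assume that $|\langle wf_0\rangle_{3Q}|\le\ell^{-1/2}$ when $U=Q$.

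We use $\psi_A(u)=\sqrt{A^2+u^2}-A$. It satisfies $|u|-A\le\psi_A(u)\le|u|$, and $\psi_A''\ge c/A$ on $[-A,A]$. Moreover $\psi_{\lambda A}\le\psi_A/\lambda$ for $\lambda\le1$.

**The inductive claim.** Let $\mathsf S(\ell,M,s)$ be the statement that $s\le\ell^2$ and that, for all $Q$,
$$\langle\psi_M(f_s)\rangle_Q\le M,\qquad\int_0^s\langle J\rangle_Q\le\delta M\ell.$$
We choose absolute constants in this order: $\delta$ small, $\sigma$ small, an integer $K$ large, and $y_0$ small. We show that, for some absolute $\lambda<1$,
$$\mathsf S(\ell,M,s)\ \Longrightarrow\ \mathsf S(K\ell,\lambda M,t),\qquad\text{where }t=s+\lceil\sigma\ell^2\rceil.\tag{7.4}$$

**Step 3: the flux stays small.** We prove by induction on integers $t'\in[s,t]$ that $\int_s^{t'}\langle J\rangle_Q\le\delta M\ell$ for all $Q$. Since $J\le8$, the induction hypothesis gives $\int_0^{t'}\langle J\rangle_Q\le M\ell$. By (7.3),
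$$\langle|f|\rangle_Q\le CM\ \text{ on }[s,t'],\qquad\int_s^{t'}\langle D_A\rangle_Q\le CAM\quad(M\le A\le1).\tag{7.5}$$

Let $P(A)$ be the fraction of cells in $Q$ with $\bar a_B\ge A$, where $C_1M\le A\le y/2$ and $C_1$ is large.

Suppose a function $\phi$ on an $n\times n$ grid is supported on a fraction $v\le\frac12$ of it. The isoperimetric inequality and Cauchy–Schwarz give
$$\langle\phi^2\rangle\le Cn^2\langle|\nabla\phi|\rangle^2\le Cn^2v\langle|\nabla\phi|^2\rangle.$$
Apply this on the grid of cells to $\phi=(\min(\bar a_B,A)-A/2)_+$, for which $v\le CM/A$. With (7.2) we get $P(A)\le C\ell^2MA^{-3}\langle D_{2A}\rangle_{3Q}$.

The average of $\epsilon_B$ over $Q$ has time integral at most $r^2M\ell+\ell^2r^{-1/2}=o(M\ell^2)$. So (7.5) and (7.1) yield
$$\int_s^{t'}P(A)\le\frac{C\ell^2M^2}{A^2},\qquad\int_s^{t'}\big\langle|f|>2A\big\rangle_Q\le C\ell^2M\Big(\frac M{A^2}+\sigma\Big).\tag{7.6}$$

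Split the range of values along each open edge according to $|f|$. Use the part below $A_0=M/\sqrt\sigma$, the dyadic bands between $A_0$ and $y$, and the part above $y$. An edge contributes to the band above $A$ only if one of its endpoints has $|f|>A$. By Cauchy–Schwarz, (7.5) and (7.6),
$$\int_s^{t'}\langle J\rangle_Q\le CM\ell\Big[\sqrt{\sigma A_0/M}+\sum_{A_0\le A\le y}\sqrt{M/A+\sigma A}+\sqrt{M/y^2+\sigma}\Big]\le CM\ell(\sigma^{1/4}+y^4).$$
This is at most $\delta M\ell$, which closes the induction. In particular (7.5) and (7.6) hold with $t'=t$.

**Step 4: mass balance.** Put $A_1=M/\sigma^2$. Let $b$ be the function whose value on the cell $B$ is $a_B$ truncated at level $(2A_1-\bar a_B)_+$. It equals $a_B$ when $\bar a_B\le A_1$. By (7.2) and the Poincaré inequality, its mean $\bar b$ on $3Q$ satisfies
$$\langle|b-\bar b|\rangle_{3Q}\le C\ell\langle D_{4A_1}\rangle_{5Q}^{1/2}=:\Pi.$$

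By (7.1), $\langle|f-b|\rangle_B\le\frac23|b|+\mathcal E_B$, where
$$\mathcal E_B=C\epsilon_B+3\bar a_B\mathbf 1\{A_1<\bar a_B\le y/2\}+2\cdot\mathbf 1\{\bar a_B>y/2\}.$$
Let $\mathcal E$ be the average of $\mathcal E_B$ over $3Q$. Summing (7.6) over dyadic levels, the time average of $\mathcal E$ on $[s,t]$ is at most
$$o(M)+\frac{CM}\sigma\Big(\frac M{A_1}+\frac M{y^2}\Big)\le\delta M.$$

Let $w$ be the cutoff for $Q$. It varies by at most $r/\ell$ within a cell, so
$$\langle w|f-\bar b|\rangle_{3Q}\le\tfrac23|\bar b|\langle w\rangle_{3Q}+C(\Pi+\mathcal E).$$
Conservation of mass and Step 3 give $|\langle wf\rangle_{3Q}|\le C\delta M$. Because $\frac23<1$, these two bounds force $|\bar b|\le C(\delta M+\Pi+\mathcal E)$. The same bound then holds for $\langle|f|\rangle_Q$.

Use $C\Pi\le M/4+C'\Pi^2/M$ and average over time. For small $\delta$ we obtain
$$\frac1{t-s}\int_s^t\langle|f|\rangle_Q\le\frac M2+\frac C{\sigma M}\int_s^t\langle D_{4A_1}\rangle_{5Q}.\tag{7.7}$$

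**Step 5: contraction.** Let $Q'$ be a square of side $K\ell$, and let $U$ be its $2\ell$-neighbourhood. Put
$$E=\langle\psi_M(f_t)\rangle_{Q'},\qquad\mathcal D=\frac1{M|Q'|}\int_s^t\sum_UD_{4A_1}.$$
Inequality (7.3) for $\psi_M$ on $[s,t]$ gives
$$E+c_\sigma\mathcal D\le M+CM/K.$$
On $[t',t]$ it gives $E\le\langle|f_{t'}|\rangle_{Q'}+CM/K$. Averaging over $t'$ and using (7.7),
$$E\le M/2+C_\sigma\mathcal D+CM/K.$$
Here $c_\sigma$ and $C_\sigma$ do not depend on $K$.

Use the first bound if $\mathcal D\ge M/(4C_\sigma)$, and the second otherwise. For large $K$ this gives $E\le\lambda^2M$, with an absolute $\lambda\in(\frac12,1)$. Hence $\langle\psi_{\lambda M}(f_t)\rangle_{Q'}\le\lambda M$. The accumulated flux is at most $2\delta M\ell\le\delta\lambda MK\ell$. This proves (7.4).

**Step 6: iteration.** Take $s=\lceil T^{1/10}\rceil$, $\ell\approx T^{1/4}$ and $M=2y^{10}$. By locality, $f_s$ agrees on $\mathbb B$, with overwhelming probability, with a field of dependence range $O(T^{1/5})$. Since $m(s)\le y^{10}$, Hoeffding's inequality gives $\mathsf S(\ell,M,s)$ outside an event of probability $T^{-2}$.

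Apply (7.4) $\lfloor c\log T\rfloor$ times, with $c$ so small that $\ell$ and $M$ stay in their allowed ranges. At some deterministic time before $T$ we obtain $\langle|f|\rangle_Q\le T^{-c'}$, for a deterministic square $Q$, with probability at least $1-2/T$. Take expectations and use the monotonicity of $m$. ∎

## 8. Nearly extreme opinions cannot spread

Proposition 7 covers only a finite time horizon. We now establish $\mathsf H$ at all later times.

Let $T\ge T_*$, and put
$$y=T^{-\gamma/100},\qquad S=\{x:|f_0(x)|\ge1-\sqrt y\},\qquad n_0=\lceil2000/\gamma\rceil.$$

**Lemma 10.** *With probability at least $1-T^{-2}$, the following hold for all $x\in\mathbb B$ and $t\le T$.*

(a) *At most $n_0$ sites of $S$ lie within distance $2\Lambda$ of $x$.*

(b) *If $f_t(x)\ge1-y$, then $x\in S$, and $x$ is connected within $S$ to a site $x_0$ with $f_0(x_0)\ge f_t(x)$. The same holds for $-f$.*

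*Proof.* Fix $\varepsilon>0$ with $25\varepsilon(n_0+1)<\gamma/200$, and put $\sigma=\varepsilon\log T$. For small $\mu$, a union bound shows that the following hold with probability at least $1-T^{-2}$.

- Statement (a) holds throughout $[-T^3,T^3]^2$.
- Up to time $2T$, each edge of that box rings between $1$ and $3\sigma/\mu$ times in every interval of length $\sigma$. This fails with probability at most $CT^7e^{-c\sigma/\mu}$.
- No chain of rings before time $T$ leads from outside that box into $\mathbb B$.

Write $z=1-f$. An update multiplies $z$ at a site by at least $1-\mu$. So within time $\sigma$, the value is multiplied by at least $e^{-24\sigma}$. After an update, both endpoints have $z$ at least $\mu$ times the larger old value. Put $\kappa=\mu e^{-24\sigma}\ge T^{-25\varepsilon}$, so that $\kappa^{n_0+1}\sqrt y>y$.

Suppose $z_t(x)\le y$. Go backwards in time from $x$, and at each update follow the endpoint with the smaller $z$. This gives a nearest-neighbour path $(\pi_s)_{s\le t}$ with $\pi_t=x$ and $z_s(\pi_s)\le z_t(x)$ for all $s$.

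Let $t'$ be the first time at which $\pi$ has visited $n_0+1$ distinct sites, or $t'=t$ if there is none. Let $U_s$ be the set of sites it visits during $[s,t']$. We claim that
$$z_s\le\sqrt y\ \text{ on }U_s\qquad\text{for all }s\le t'.\tag{8.1}$$
Given (8.1), $U_0$ is a connected subset of $S$. It therefore has at most $n_0$ sites, so $t'=t$, and (b) follows with $x_0=\pi_0$.

Suppose (8.1) fails. Choose $s_0$ in the last interval between updates of $U_0$ in which it fails, and choose $v_0\in U_{s_0}$ with $z_{s_0}(v_0)>\sqrt y$. An update at most halves $z$, so $z_s\le2\sqrt y$ on $U_s$ for all $s\in[s_0,t']$. In particular, edges within $U_s$ are open at these times.

Suppose that $i\le n_0$, that $v_i\in U_{s_i}$, and that $z_{s_i}(v_i)\ge\kappa^i\sqrt y$. Let $t_i$ be the next time $\pi$ enters $v_i$, and let $v_{i+1}$ be the site it comes from. Let $s_{i+1}$ be the first ring of $v_iv_{i+1}$ after $s_i$.

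Then $s_{i+1}\le\min(t_i,s_i+\sigma)$, and the edge is open at this ring. Afterwards both endpoints have $z\ge\kappa^{i+1}\sqrt y>y$, so $\pi$ is at neither of them. Hence $s_{i+1}<t_i$, and $\pi$ next enters $v_{i+1}$ at a time $t_{i+1}<t_i$. The construction therefore continues.

The intervals $[s_i,t_i]$ are strictly nested, and $\pi$ avoids $v_i$ during $[s_i,t_i)$. So $v_0,\dots,v_{n_0+1}$ are distinct sites of $U_0$. This contradicts $|U_0|\le n_0+1$. ∎

**Proposition 11.** *For $T\ge T_*$ and $y=T^{-\gamma/100}$, we have $\mathbb P(\mathsf H(T,y))\ge1-1/T$.*

*Proof.* Work on the event of Lemma 10, and use the two classes of $\mathbf 1\{f\notin[\alpha,\beta]\}$. A blocked interface edge has an endpoint with $f>1+\alpha$ or $f<-1+\beta$, and this endpoint lies in $S$. So among any $\lfloor\Lambda\rfloor$ consecutive edges of a self-avoiding interface path, at most $4n_0$ are blocked. Hence Lemma 6 applies.

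Let $\Omega$ be the set of sites at distance more than $2\Lambda$ from $S$. It meets no island. Suppose the sea is $\{f\in[\alpha,\beta]\}$, and put $a=\alpha_-+\beta_+$.

A one-site island with no neighbour in $S$ has $f_0>1+\alpha$ or $f_0<-1+\beta$, by Lemma 10(b). Every other island site has two sites of $S$ within distance $2\Lambda$, one of them with $|f_0|>1-a$.

These conditions on the initial data have total probability at most $a/2+C\Lambda^4a\sqrt y\le0.6a$. Conclude with Hoeffding's inequality, as in Proposition 7. The constant $C_*$ comes only from Lemma 6 and this last step, so it does not depend on $\gamma$. ∎

## 9. Proof of Theorem 1

**Decay in mean.** By Proposition 8, $m(T_*)\le y_0^{10}$ for small $\mu$. Put $T_k=T_*^{10^k}$. Propositions 7 and 9, with $y=y_0$, give $m(T_1)\le T_1^{-\gamma}$.

If $m(T_k)\le T_k^{-\gamma}$, then Propositions 11 and 9, with $y=T_{k+1}^{-\gamma/100}$, give $m(T_{k+1})\le T_{k+1}^{-\gamma}$. By monotonicity,
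$$V(t)\le m(t)\le t^{-\gamma/10}\qquad(t\ge T_1).$$

**Almost sure decay.** Let $t=2^k\ge T_1$, $T=2t$ and $y=T^{-\gamma/100}$, so that $V(t)\le2y^{10}$. Let $\mathcal G$ be the event of Lemma 10.

Choose an even function $\chi$, nondecreasing on $[0,1]$, with $\chi(0)=0$, $\chi=1$ on $[y,1]$, $|\chi'|\le C/y$ and $|\chi''|\le C/y^2$. Put
$$U_n=\sum_x4^{-n}\prod_{i=1,2}(1-2^{-n}|x_i|)_+\;\chi(f(x)),\qquad W_n=U_n-U_{n+1}.$$
The weights sum to one, and $\chi(f(0))=\sum_{n<k}W_n+U_k$. Let $Q_n=[-2^{n+1},2^{n+1}]^2$ and $\rho_n=C\Lambda^2\langle S\rangle_{Q_n}^{1/2}$.

On $\mathcal G$, for every $\lambda\in(0,y)$, either $\{|f|\le\lambda\}$ or its complement has density in $Q_n$ at most
$$C2^{-n}\big(N_{Q_n}(\lambda)+N_{Q_n}(-\lambda)\big)+\rho_n.$$
Indeed, if $Q_n$ misses $S$, then all interface edges are open, and this is the isoperimetric inequality. If $Q_n$ meets $S$ and has side less than $\Lambda^2$, then $\rho_n\ge1$. Otherwise the bound follows from Lemma 6, since every island contains or is adjacent to a site of $S\cap Q_n$.

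Integrating against $\chi'(\lambda)$ bounds the mean deviation of $\chi(f)$ from its median on $Q_n$. Hence, on $\mathcal G$,
$$Y_n:=(|W_n|-C\rho_n)_+\le\min\big(1,\ C2^n\langle J\rangle_{Q_n}/y\big).$$

A ring changes $\chi(f)$ at each endpoint by at most $C\mu|j|/y$, and changes the sum over the two endpoints by at most $C\mu j^2/y^2$. So a ring in $Q_n$ changes $U_n$ and $W_n$ by at most
$$C\mu4^{-n}\big(2^{-n}|j|/y+j^2/y^2\big).$$
Since $\rho_n$ does not depend on time, the ring increases $Y_n^2$ by at most $2Y_n|\Delta W_n|+|\Delta W_n|^2$. Sum over rings and use Cauchy–Schwarz. The factors $2^n$ and $2^{-n}$ cancel, and (2.1) gives
$$\mathbb E\Big[\sup_{[t,2t]}Y_n^2\,;\,\mathcal G\Big]\le\mathbb EW_n(t)^2+Cy^{-4}\int_t^{2t}\mathbb Ej^2\le Cy^{-4}V(t)\le Cy^6.$$

The same bound on jumps gives
$$\mathbb E\sup_{[t,2t]}U_k\le Cy^{-2}V(t)+C2^{-k}y^{-1}\sqrt{tV(t)}\le Cy^3.$$
Also $\mathbb E\rho_n\le C\Lambda^2y^{1/4}$. By Markov's inequality,
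$$\mathbb P\Big(\sup_{s\in[t,2t]}|f_s(0)|\ge y\Big)\le T^{-2}+Ck\Lambda^2y^{1/4}.$$

This is summable in $k$. So almost surely $|f_s(0)|\le s^{-\gamma/100}$ for all large $s$. Translation invariance and a return to the original time scale prove Theorem 1, with $\gamma_0=\gamma/200$. ∎

## 10. Proof of Theorem 2

The idea is propagation of chaos, as for the mean-field model in [7], combined with the energy argument of [8, 9]. Put $f=2\eta-1$ and $\tau=2\theta>1$. Rescale time so that edges ring at rate $1/d$. Then $-V'\ge\mu\,\mathbb Ej^2$.

Let $\varepsilon=\frac12\min(\tau-1,\frac12)$. Choose a continuous function $\varphi$ with $0\le\varphi(s)\le s^2\mathbf 1\{|s|\le\tau\}$, and with $\varphi(s)>0$ for $0<|s|<\tau$.

Let $X,X'$ be i.i.d. and symmetric on $[-1,1]$. If $\mathbb E\varphi(X-X')=0$, then distinct points of the support are at distance at least $\tau$. The support is then $\{0\}$, or $\{\pm a\}$ with $a>\frac12$. By compactness, there is $\kappa>0$ such that
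$$\varepsilon\le\mathbb E|X|\le\tfrac12\quad\Longrightarrow\quad\mathbb E\varphi(X-X')\ge\kappa.$$

Put $T=1/(\mu\kappa)$. For $t\le T$, explore backwards the sites that can influence $f_t(u)$. Their number is dominated by a Yule process of rate $2$, and each step of the exploration uses a uniformly random coordinate.

Take two independent such explorations from neighbours $u$ and $v$. With probability tending to one as $d\to\infty$, neither uses the coordinate of the edge $uv$, and then they are disjoint. So the law of $(f_t(u),f_t(v))$ is within $o(1)$ in total variation of the product of its marginals, uniformly in $t\le T$.

These marginals are symmetric, and $m(t)\le\frac12$. If $m(T)\ge\varepsilon$ and $d$ is large, then $-V'\ge\mu\kappa/2$ on $[0,T]$. This contradicts $V(0)=\frac13$. Hence $m(T)<\varepsilon$ for large $d$.

For each edge, the sum of $j^2$ over its rings is almost surely finite. So the jumps of its endpoint values tend to zero. By the conditional Borel–Cantelli lemma, its difference eventually stays outside $[\delta,\tau]$ in absolute value, for every $\delta>0$. Thus each edge either is eventually blocked forever, or has difference tending to zero.

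Suppose that edges of the first kind occur with positive probability. By ergodicity they then occur almost surely. Every site is joined, by a finite path of edges of the second kind, to an endpoint of an edge of the first kind. Both endpoints of a blocked edge have $|f|>\tau-1$. Therefore $\liminf_t|f_t(0)|\ge\tau-1>\varepsilon$ almost surely, which contradicts Fatou's lemma. ∎
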